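\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\oF}[1]{\overset{\circ}{\mathfrak{F}}{}^{#1}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Fock}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title[Double MV Cycles via Positivity]{Double MV Cycles and Berenstein-Zelevinsky Data via Positivity}
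\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah showed that generic valuations on Fermionic Fock space identify the crystal of double MV cycles for $\widehat{SL}_n$ with the Naito-Sagaki-Saito crystal. We give a short proof, uniform in $n\ge 2$. The geometry is reduced to one recursion for generic valuations, which can be read off from the definition of the Braverman-Finkelberg-Gaitsgory operators. Positivity turns this recursion into the Naito-Sagaki-Saito formula, and the three-term Pl\"ucker relation shows that the formula can be inverted. No theorem of Naito, Sagaki and Saito is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Crystals and MV Cycles}
Kashiwara's crystal $B(\infty)$ is a combinatorial model for the negative half of the enveloping algebra of a Kac-Moody algebra. In finite type it can be realized on the set of Mirkovi\'c-Vilonen (MV) cycles. Three results about this realization lie behind the present paper.

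\begin{itemize}
\item Braverman, Finkelberg and Gaitsgory \cite{BFG} defined the crystal operators by restricting to Levi subgroups of rank one. Baumann and Gaussent \cite{BG} expressed them through multiplication by root subgroups.
\item Kamnitzer \cite{Kam1} showed that an MV cycle is determined by the generic valuations of extremal weight vectors. These integers form a Berenstein-Zelevinsky datum; in particular they satisfy the tropical Pl\"ucker relations.
\item Kamnitzer \cite{Kam2} described the crystal operators on such data. In type A he proved a closed formula for them, conjectured by Anderson and Mirkovi\'c.
\end{itemize}

\subsection{The Affine Case}
The construction of \cite{BFG} also applies to untwisted affine groups, where it gives a crystal $\cL\cong B(\infty)$ of \emph{double MV cycles}. On the combinatorial side, Naito, Sagaki and Saito \cite{NSS1} made the Anderson-Mirkovi\'c formula $n$-periodic, and obtained a set $\cN$ of functions on Maya diagrams, the \emph{NSS data}. For $n\ge3$ they proved $\cN\cong B(\infty)$ by checking Stembridge's axioms. Their sequels \cite{NSS2,NSS3}, also for $n\geq 3$, study these data through multisegments and quiver varieties.

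Muthiah \cite{Mu} joined the two sides. To a double MV cycle $Z$ for $\widehat{SL}_n$ he attached the collection $\bM(Z)$ of generic valuations of the standard basis vectors of Fock space. His main theorem says that $\bM:\cL\to\cN$ is an isomorphism of crystals for every $n\ge2$.

\subsection{Main Results}
We give a short proof of this theorem (Theorem \ref{main}). Write $\nu_Z(v)$ for the generic valuation of a vector $v$ on $Z$. The first step is the recursion
\[
\nu_{f_iZ}(v)=\min_{k\ge0}\left\{k\left(\phi_i(Z)-1\right)+\nu_Z(vE_i^k)\right\},
\]
which holds for all vectors and not only for basis vectors. In Fock space the operators $E_i$ preserve the cone of positive vectors, and on this cone the recursion is the formula for the NSS operator $\hat f_i$. The second step shows, by a minimal counterexample argument with the Pl\"ucker relation, that $\hat f_i$ is injective. The theorem then follows by induction on the weight.

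From the literature we take the construction of the crystal $\cL\cong B(\infty)$ in \cite{BFG}, the description of the points of double MV cycles in \cite{BFK}, and the action of $\asl_n$ on Fock space. All three are needed already to state the theorem.

\subsection{Relation to Earlier Work}
To our knowledge the only earlier proof of the full statement is that of \cite{Mu}, whose arXiv text we follow for the definitions. It first extends the Baumann-Gaussent homeomorphism to quasimap spaces by flat base change. It then proves two constructibility statements using associated bundles, a valuation formula for generic elements of a root subgroup, and a comparison of the two Fock spaces. Here these steps are replaced by Lemma \ref{recursion} and the single induction of Proposition \ref{intertwine}. Positivity also excludes cancellation between diagrams with equally many boxes, which a generic choice in the root subgroup does not do by itself.

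For injectivity, \cite{Mu} applies the partial inverse of $\hat f_i$ and refers for it to the main theorem of \cite{NSS1}, which assumes $n\ge3$. Section \ref{inverting} replaces this citation by a direct argument that includes $n=2$.

Several ideas below are borrowed. Generic valuations come from \cite{Kam1}, and their use on Fock space from \cite{Mu}. So does the concluding induction on the weight. The dense subsets in Lemma \ref{recursion} are a weak form of the formula of \cite{BG,Mu}. Passing from subtraction-free identities between minors to piecewise-linear identities is the method of Berenstein, Fomin and Zelevinsky \cite{BFZ}. Proposition \ref{unique} is a periodic analogue of the uniqueness in \cite[Theorem 3.5]{Kam2}, and inductions on tropical Pl\"ucker relations appear in \cite{Kam2,DKK}.

\subsection{Organization of the Paper}
Section 2 introduces double MV cycles and generic valuations, and Section 3 proves the recursion. Section 4 fixes notation for Fock space. Section 5 defines the NSS operators and shows that they are injective. The theorem is proved in Section 6.

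\section{Preliminary Notions}

\subsection{Notation}
Fix $n\ge2$ and put $I=\Z/n\Z$. Let $G$ be the simply connected formal Kac-Moody group of $\asl_n$, with positive pro-unipotent subgroup $N$ and negative Borel subgroup $B_-$. For $i\in I$ we have the simple coroot $\alpha_i$, the simple root $\check\alpha_i$, the fundamental weight $\varpi_i$, the Chevalley generators $E_i,F_i$, and the root subgroup $x_i(p)=\exp(pE_i)$. Put $\cO=\C[[t]]$ and $\K=\C((t))$.

By a {\bf module} we mean a $\Z$-graded right $\asl_n$-module on which each $E_i$ is locally nilpotent and of degree one. An example is the fundamental module $V_j$, the integrable module generated by a vector $v_j$ of weight $\varpi_j$ with $v_jF_i=0$ for all $i$.

If $v$ lies in a module and $g\in N$, then $vg$ is defined in the product of the graded pieces. Its coordinates in a homogeneous basis are regular functions of $g$. For $g\in N(\K)$, let $\val(vg)\in\Z\cup\{\pm\infty\}$ be the infimum of the $t$-adic valuations of these coordinates. It depends only on the coset $z=gN(\cO)$, and we also write it $\val(vz)$.

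\subsection{Double MV Cycles}\label{cycles}
Let $\lambda$ be a sum of simple coroots. We write the Kashiwara flag scheme as $B_-\backslash G$ and identify its big cell with $N$. Let $\oF{\lambda}$ be the scheme of maps $\mathbb{P}^1\to B_-\backslash G$ of degree $\lambda$ that send $\mathbb{P}^1\setminus\{0\}$ into $N$ and $\infty$ to $1$. It is of finite type \cite{BFG}. Its irreducible components $Z$ are the {\bf double MV cycles} of weight $\wt(Z)=-\lambda$, and $\cL$ is the set of all of them as $\lambda$ varies. The only cycle of weight zero is the point $Z_0=\{1\}$.

A point of $\oF{\lambda}$ is given by an element $g\in N(\C[t^{-1}])$. By \cite[Theorem 2.7 and its proof]{BFK}, the map $g\mapsto z=gN(\cO)$ identifies $\oF{\lambda}(\C)$ with the intersection of semi-infinite orbits $S^0\cap T^{-\lambda}$ inside $S^0=N(\K)/N(\cO)$, and
\begin{equation}\label{weight}
\val(v_jz)=-\langle\lambda,\varpi_j\rangle\qquad(j\in I).
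\end{equation}

\subsection{Generic Valuations}\label{generic}
For $Z\in\cL$ and a vector $v$ in a module, define
\[
\nu_Z(v)=\inf_{z\in Z(\C)}\val(vz).
\]
The coordinates of $vg$ are polynomials in $t^{-1}$ whose coefficients are regular functions on $Z$. Hence each condition $\val(vz)\ge d$ is closed. It follows that the infimum may be taken over any dense subset of $Z$. It also follows that $\nu_Z(v)$, when finite, is the value of $\val(vz)$ on a dense open subset, that is, the generic value.

\section{The Braverman-Finkelberg-Gaitsgory Crystal Structure}

\subsection{The Construction}
Fix $i\in I$. Let $L\subset G$ be the corresponding Levi subgroup of semisimple rank one, and let $\Gr_L=L(\K)/L(\cO)$. For a coweight $\mu$ put $m=\langle\mu,\check\alpha_i\rangle$. The orbit $x_i(\K)t^\mu\subset\Gr_L$ is the disjoint union of the sets $x_i(P_e)t^\mu$ for $e\ge0$, where
\[
P_0=\{0\},\qquad P_e=\{a_1t^{m-1}+\dots+a_et^{m-e}\mid a_j\in\C,\ a_e\ne0\}.
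\]
Here is the construction of \cite[Sections 14 and 15]{BFG}. As in \cite{Mu}, we use the starred one of the two crystal structures defined there, with negative weights.

\begin{enumerate}
\item There is an ind-scheme $\bS^\mu$ whose points consist of the following data: an $N$-bundle and an $L$-bundle on $\mathbb{A}^1$; Pl\"ucker data, which trivialize both bundles away from $0$; and, for each dominant weight, a surjection between the associated vector bundles. In the trivializations, this surjection is the constant projection of the irreducible $G$-module onto its top $L$-constituent. The $L$-bundle is required to define a point of $x_i(\K)t^\mu$, which gives a map $r:\bS^\mu\to x_i(\K)t^\mu$.
\item The group $x_i(\K)$ acts on $\bS^\mu$ by regluing at $0$. The bundles and surjections over the formal disk are kept, and $r$ is equivariant.
\item Forgetting the $L$-bundle identifies $r^{-1}(x_i(P_e)t^\mu)$ with a locally closed subset of $\oF{\lambda}$, where $\lambda=e\alpha_i-\mu$. These subsets partition $\oF{\lambda}$.
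\item Each $Z\in\cL$ is the closure of $x_i(P_e)Y$ for a unique $\mu$, $e$ and irreducible component $Y$ of $r^{-1}(t^\mu)$. By definition, $f_iZ\in\cL$ is the closure of $x_i(P_{e+1})Y$, the operator $e_i$ is the partial inverse of $f_i$, and
\[
\varepsilon_i(Z)=e,\qquad \phi_i(Z)=e+\langle\wt(Z),\check\alpha_i\rangle=m-e.
\]
\end{enumerate}

\begin{Theorem}[\cite{BFG}]\label{bfg}
With these operators $\cL$ is the crystal $B(\infty)$ for $\asl_n$. In particular, every $Z\in\cL$ is obtained from $Z_0$ by applying operators $f_i$.
\end{Theorem}

\subsection{A Recursion for Generic Valuations}

\begin{Lemma}\label{recursion}
Let $Z\in\cL$ and $i\in I$, and put $c=\phi_i(Z)-1$. Then
\begin{equation}\label{phi}
\phi_i(Z)=\nu_Z(v_i)-\nu_Z(v_iE_i),
\end{equation}
and for every vector $v$ in a module,
\begin{equation}\label{rec}
\nu_{f_iZ}(v)=\min_{k\ge0}\left\{kc+\nu_Z(vE_i^k)\right\}.
\end{equation}
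\end{Lemma}

\begin{proof}
The trivializations in (1) turn a point of $\bS^\mu$ into a pair $(z,\ell)\in N(\K)/N(\cO)\times\Gr_L$. Here $z$ is the coset of Section \ref{cycles}, since the $N$-bundle of a map $g$ is the trivial one, retrivialized by $g$ away from $0$. Regluing by $x\in x_i(\K)$ sends $(z,\ell)$ to $(hz,x\ell)$, where $h\in N(\K)$ is such that the projections in (1) intertwine $h$ with $x$. As the projections commute with $x$, this forces $v_jh=v_jx$ for all $j$, and so $h=x$. Thus the action in (2) is left multiplication.

Let $\mu,e,Y$ be as in (4), and let $z\in x_i(p)Y$ with $p\in P_e$, so that $\ell=x_i(p)t^\mu$. The vectors $v_i$ and $v_iE_i$ span the top $L$-constituent of $V_i$. Surjectivity in (1) therefore says that their valuations at $z$ and at $\ell$ agree. With $d=\langle\mu,\varpi_i\rangle$ we have
\[
v_i\,x_i(p)t^\mu=t^dv_i+pt^{d-m}v_iE_i,\qquad v_iE_i\,x_i(p)t^\mu=t^{d-m}v_iE_i .
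\]
The valuations are $d-e$ and $d-m$, which proves \eqref{phi}.

Let $\Omega\subset Z$ be the set of points $x_i(a_1t^{m-1}+\dots+a_et^{m-e})y$ with $y\in Y$ and all $a_j\neq0$. By (4), $\Omega$ is dense in $Z$. Since $c=m-e-1$, the points $x_i(at^c)z$ with $a\in\C^\times$ and $z\in\Omega$ are likewise dense in $f_iZ$. For fixed $z$, the finite sum
\[
v\,x_i(at^c)\,z=\sum_{k\ge0}\frac{a^k}{k!}\,t^{kc}\,vE_i^k\,z
\]
is a polynomial in $a$. So its valuation is at least a given integer for all $a\in\C^\times$ if and only if the same is true of each term. Taking the infimum over $z\in\Omega$ gives \eqref{rec}.
\end{proof}

\section{Maya Diagrams and Fock Space}

We record a Maya diagram by the set $\gamma\subset\Z$ of its black beads; our position $k$ is the position $k-\frac12$ of \cite{Mu}. The diagram is {\bf left-black} if it contains all $k\gg0$ and no $k\ll0$, and {\bf right-black} if it contains all $k\ll0$ and no $k\gg0$.

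An integer $k$ is a {\bf descent} of $\gamma$ if $k\in\gamma$ and $k+1\notin\gamma$. A diagram of either kind has finitely many descents. In the language of charged partitions, they are the removable boxes of a left-black diagram and the addable boxes of a right-black one. Let $\Des_i(\gamma)$ be the set of descents congruent to $i$ modulo $n$. For $A\subset\Des_i(\gamma)$, let $\gamma^A$ be the result of replacing each $k\in A$ by $k+1$.

The hypothesis $n\ge2$ is used through the following fact:
\begin{equation}\label{disjoint}
\text{the pairs $\{k,k+1\}$ with $k\equiv i \pmod n$ are disjoint.}
\end{equation}

The {\bf Fermionic Fock spaces} $\Fock^-$ and $\Fock^+$ have bases $\bra{\gamma}$ indexed by left-black and by right-black diagrams respectively. They are integrable modules (see \cite{Tin}), in which $\bra{\gamma}E_i=\sum_{k\in\Des_i(\gamma)}\bra{\gamma^{\{k\}}}$ and $F_i$ is the transpose of $E_i$. By \eqref{disjoint},
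\begin{equation}\label{power}
\bra{\gamma}E_i^k=k!\sum_{A\subset\Des_i(\gamma),\ |A|=k}\bra{\gamma^A}.
\end{equation}
Put $\Lambda_k=(-\infty,k]$ and $s_k\Lambda_k=\Lambda_k^{\{k\}}$. If $k\equiv i$, then $\bra{\Lambda_k}$ generates a copy of $V_i$ in $\Fock^+$, with $v_i=\bra{\Lambda_k}$ and $v_iE_i=\bra{s_k\Lambda_k}$.

\section{The Naito-Sagaki-Saito Crystal}

\subsection{NSS Data}
For a right-black diagram $\tau$ and a finite interval $J=[a,b]$, let $\tau_J$ be the left-black diagram $(\tau\cap J)\cup(b,\infty)$.

\begin{Definition}[\cite{NSS1,Mu}]
A {\bf pre-NSS datum} is an integer-valued function $M$ on left-black diagrams such that, for each right-black $\tau$, the value $M_{\tau_J}$ is the same for all sufficiently large $J$. This value is written $M_\tau$. For $k\in\Z$ put $c_k(M)=M_{\Lambda_k}-M_{s_k\Lambda_k}-1$ and
\[
(\tilde f_kM)_\gamma=
\begin{cases}
\min\left\{M_\gamma,\ M_{\gamma^{\{k\}}}+c_k(M)\right\}&\text{if $k$ is a descent of $\gamma$,}\\
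M_\gamma&\text{otherwise.}
\end{cases}
\]
If $M$ is $n$-periodic, that is, invariant under shifting diagrams by $n$, put $\hat f_iM=\left(\prod_{k\equiv i}\tilde f_k\right)M$. The value at a given diagram is computed from any sufficiently large finite set of factors.
\end{Definition}

For periodic $M$ we write $M_{\Lambda_i}$, $M_{s_i\Lambda_i}$ and $c_i(M)$ with $i\in I$.

\begin{Lemma}\label{formula}
If $M$ is an $n$-periodic pre-NSS datum, then so is $\hat f_iM$. For diagrams $\gamma$ of both kinds,
\begin{equation}\label{fhat}
(\hat f_iM)_\gamma=\min_{A\subset\Des_i(\gamma)}\left\{M_{\gamma^A}+|A|\,c_i(M)\right\}.
\end{equation}
\end{Lemma}

\begin{proof}
For large $J$, the diagrams $\tau_J$ and $\tau$ have the same descents, and $(\tau_J)^A=(\tau^A)_J$. Hence $\tilde f_kM$ is a pre-NSS datum, and its defining formula holds for right-black diagrams as well. The descents of $\Lambda_l$ and $s_l\Lambda_l$ lie in $\{l-1,l,l+1\}$, so $\tilde f_k$ does not change $c_l$ when $|k-l|\ge2$. Every factor of $\hat f_i$ therefore uses the same constant $c_i(M)$. By \eqref{disjoint} this gives \eqref{fhat} for left-black $\gamma$, and the first sentence of the proof gives the rest.
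\end{proof}

The set $\cN$ of {\bf NSS data} consists of all data obtained from the zero function $O$ by applying operators $\hat f_i$. For $M\in\cN$ one sets
\begin{gather*}
\wt(M)=\sum_{i\in I}M_{\Lambda_i}\alpha_i,\qquad
\hat\phi_i(M)=M_{\Lambda_i}-M_{s_i\Lambda_i},\\
\hat\varepsilon_i(M)=\hat\phi_i(M)-\langle\wt(M),\check\alpha_i\rangle
=M_{\Lambda_{i-1}}+M_{\Lambda_{i+1}}-M_{\Lambda_i}-M_{s_i\Lambda_i}.
\end{gather*}
The operator $\hat e_i$ is the partial inverse of $\hat f_i$ on $\cN$. We now show that it exists.

\subsection{Inverting the Operators}\label{inverting}
We abbreviate $S\cup\{p\}$ and $S\cup\{p,q\}$ to $Sp$ and $Spq$.

\begin{Lemma}\label{plucker}
Let $M\in\cN$, let $S$ be left-black, and let $p<q<r$ be integers outside $S$. Then
\[
M_{Sq}+M_{Spr}=\min\left\{M_{Sp}+M_{Sqr},\ M_{Sr}+M_{Spq}\right\}.
\]
\end{Lemma}

\begin{proof}
Choose $J=[a,b]$ so that the six diagrams satisfy $(b,\infty)\subset\gamma\subset[a,\infty)$, and consider only diagrams with this property. Their descents lie in $[a,b-1]$, and they are closed under $\gamma\mapsto\gamma^A$. For a square matrix $X$ with rows indexed by $J$, let $\Delta_\gamma$ be its minor on the rows $\gamma\cap J$ and the first $|\gamma\cap J|$ columns. The empty minor is $1$.

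We claim that there is an $X$ over $\Z[t^{\pm1}]$ for which every $\Delta_\gamma$ has nonnegative coefficients and valuation $M_\gamma$. For $M=O$ take the Vandermonde matrix with rows $(1,k,k^2,\dots)$, $k\in J$. Given $X$ for $M$, add $t^{c_i(M)}$ times row $k+1$ to row $k$, for each $k\equiv i$ in $[a,b-1]$. This replaces $\Delta_\gamma$ by
\[
\sum_{A\subset\Des_i(\gamma)}t^{|A|c_i(M)}\Delta_{\gamma^A},
\]
which has nonnegative coefficients and, by \eqref{fhat}, valuation $(\hat f_iM)_\gamma$. The claim follows.

Now take valuations in the three-term Pl\"ucker identity
\[
\Delta_{Sq}\Delta_{Spr}=\Delta_{Sp}\Delta_{Sqr}+\Delta_{Sr}\Delta_{Spq},
\]
whose right side has no cancellation.
\end{proof}

\begin{Proposition}\label{unique}
Suppose that $M,M'\in\cN$ agree on $\Lambda_i$ and on every left-black $\gamma$ with $\Des_i(\gamma)=\emptyset$. Then $M=M'$. Consequently $\hat f_i$ is injective on $\cN$.
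\end{Proposition}

\begin{proof}
Suppose $M\ne M'$. Among the left-black diagrams $\gamma$ with $M_\gamma\ne M'_\gamma$, call those with $|\Des_i(\gamma)|$ minimal \emph{bad}. Take a bad $\gamma$. By hypothesis there is some $k\in\Des_i(\gamma)$; put $k'=k+1$. Form $\delta$ from $\gamma$ by one of two moves:
\begin{enumerate}
\item[(a)] add the largest $l<k$ that is not in $\gamma$;
\item[(b)] remove the smallest $l>k'$ that is in $\gamma$.
\end{enumerate}
Both moves keep the descent $k$, and neither creates a new descent.

We claim that $\delta$ is bad. Put $S=\gamma\setminus\{k,l\}$. In the two cases, Lemma \ref{plucker} reads
\begin{align*}
\text{(a)}\qquad M_\gamma+M_{Slk'}&=\min\left\{M_\delta+M_{Sk'},\ M_{Sl}+M_{Skk'}\right\},\\
\text{(b)}\qquad M_\gamma+M_{Sk'}&=\min\left\{M_\delta+M_{Slk'},\ M_{Sl}+M_{Skk'}\right\},
\end{align*}
and the same holds for $M'$. Each of $Sk'$, $Slk'$, $Sl$ and $Skk'$ coincides with $\gamma$ or $\delta$ outside $\{k,k'\}$ and has no descent at $k$. By \eqref{disjoint}, each has fewer descents congruent to $i$ than $\gamma$ has, so $M$ and $M'$ agree on all four. Thus $M_\delta=M'_\delta$ would imply $M_\gamma=M'_\gamma$. Since $\Des_i(\delta)\subset\Des_i(\gamma)$, the claim follows.

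Repeating the two moves with the same $k$, we find that the diagram $[a,k]\cup(b,\infty)=(\Lambda_k)_{[a,b]}$ is bad for all $a\ll0$ and $b\gg0$. Hence $M_{\Lambda_k}\ne M'_{\Lambda_k}$, a contradiction.

For the last assertion, \eqref{fhat} gives $(\hat f_iM)_{\Lambda_i}=M_{\Lambda_i}-1$, and $(\hat f_iM)_\gamma=M_\gamma$ whenever $\Des_i(\gamma)=\emptyset$.
\end{proof}

\section{From Double MV Cycles to NSS Data}

For $Z\in\cL$ and a left-black diagram $\gamma$, put $\bM(Z)_\gamma=\nu_Z(\bra{\gamma})$. The next proposition shows that this number is finite. By Section \ref{generic} it is then the generic value on $Z$ of the function $z\mapsto\val(\bra{\gamma}z)$, so $\bM$ is the map defined in \cite{Mu}.

\begin{Proposition}\label{intertwine}
For every $Z\in\cL$ we have $\bM(Z)\in\cN$ and $\bM(f_iZ)=\hat f_i\bM(Z)$. Moreover $\bM(Z)_\tau=\nu_Z(\bra{\tau})$ for right-black $\tau$, and $\bM$ carries $\wt,\varepsilon_i,\phi_i$ to $\wt,\hat\varepsilon_i,\hat\phi_i$.
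\end{Proposition}

\begin{proof}
Say that $Z\in\cL$ \emph{matches} $M\in\cN$ if
\[
\nu_Z(v)=\min_{\gamma\in\Gamma}M_\gamma
\quad\text{for all}\quad
v=\sum_{\gamma\in\Gamma}a_\gamma\bra{\gamma}\in\Fock^\pm,
\]
where $\Gamma$ is finite and nonempty and all $a_\gamma>0$. Clearly $Z_0$ matches $O$.

Suppose $Z$ matches $M$. By \eqref{phi}, $\phi_i(Z)=\hat\phi_i(M)=c_i(M)+1$. For $v$ as above, \eqref{power} shows that $vE_i^k$ is a combination, with positive coefficients, of exactly the $\bra{\gamma^A}$ with $\gamma\in\Gamma$ and $|A|=k$. So \eqref{rec} and \eqref{fhat} give
\[
\nu_{f_iZ}(v)=\min_{\gamma\in\Gamma}\ \min_{A\subset\Des_i(\gamma)}\left\{M_{\gamma^A}+|A|\,c_i(M)\right\}=\min_{\gamma\in\Gamma}\,(\hat f_iM)_\gamma .
\]
That is, $f_iZ$ matches $\hat f_iM$.

By Theorem \ref{bfg}, every $Z$ therefore matches some $M\in\cN$. Taking $v=\bra{\gamma}$ shows that $M=\bM(Z)$ and gives the statement on right-black diagrams. We have seen that $\phi_i(Z)=\hat\phi_i(M)$. Equation \eqref{weight} gives $\wt(Z)=\wt(M)$, and hence $\varepsilon_i(Z)=\hat\varepsilon_i(M)$.
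\end{proof}

\begin{Theorem}\label{main}
For every $n\ge2$, the map $\bM:\cL\to\cN$ is an isomorphism of crystals.
\end{Theorem}

\begin{proof}
By Proposition \ref{intertwine}, $\bM$ intertwines $f_i$ with $\hat f_i$ and preserves the weight and string functions. It sends $Z_0$ to $O$, so it is surjective.

Suppose $\bM(Z)=\bM(W)$. Then $Z$ and $W$ have the same weight $-\lambda$, and we show $Z=W$ by induction on the height of $\lambda$. If $\lambda=0$, both cycles are $Z_0$. Otherwise $Z=f_iZ'$ for some $i$ and $Z'$. Then $\varepsilon_i(W)=\varepsilon_i(Z)>0$, so also $W=f_iW'$ for some $W'$. Now $\hat f_i\bM(Z')=\hat f_i\bM(W')$, and Proposition \ref{unique} gives $\bM(Z')=\bM(W')$. By induction $Z'=W'$, and so $Z=W$.

Finally, a bijection that intertwines $f_i$ with $\hat f_i$ also intertwines their partial inverses $e_i$ and $\hat e_i$.
\end{proof}

Combining this with Theorem \ref{bfg} recovers the theorem of \cite{NSS1} that $\cN\cong B(\infty)$, together with its extension to $n=2$ in \cite{Mu}.

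\begin{Corollary}
For every $n\ge2$, the NSS data form a crystal isomorphic to $B(\infty)$ for $\asl_n$.
\end{Corollary}

\begin{thebibliography}{NSS3}

\bibitem[BG]{BG} P.~Baumann and S.~Gaussent, \emph{On Mirkovi\'c-Vilonen cycles and crystal combinatorics}, Represent. Theory \textbf{12} (2008), 83--130.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem[BFG]{BFG} A.~Braverman, M.~Finkelberg and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in: The Unity of Mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 17--135.

\bibitem[BFK]{BFK} A.~Braverman, M.~Finkelberg and D.~Kazhdan, \emph{Affine Gindikin-Karpelevich formula via Uhlenbeck spaces}, arXiv:0912.5132.

\bibitem[DKK]{DKK} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{On bases of tropical Pl\"ucker functions}, arXiv:0712.3996.

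\bibitem[K1]{Kam1} J.~Kamnitzer, \emph{Mirkovi\'c-Vilonen cycles and polytopes}, Ann. of Math. (2) \textbf{171} (2010), 245--294.

\bibitem[K2]{Kam2} J.~Kamnitzer, \emph{The crystal structure on the set of Mirkovi\'c-Vilonen polytopes}, Adv. Math. \textbf{215} (2007), 66--93.

\bibitem[Mu]{Mu} D.~Muthiah, \emph{Double MV cycles and the Naito-Sagaki-Saito crystal}, arXiv:1108.5404.

\bibitem[NSS1]{NSS1} S.~Naito, D.~Sagaki and Y.~Saito, \emph{Toward Berenstein-Zelevinsky data in affine type $A$, I: Construction of affine analogs}, arXiv:1009.4526.

\bibitem[NSS2]{NSS2} S.~Naito, D.~Sagaki and Y.~Saito, \emph{Toward Berenstein-Zelevinsky data in affine type $A$, part II: Explicit description}, arXiv:1101.3621.

\bibitem[NSS3]{NSS3} S.~Naito, D.~Sagaki and Y.~Saito, \emph{Toward Berenstein-Zelevinsky data in affine type $A$, part III: Proof of the connectedness}, arXiv:1203.6468.

\bibitem[T]{Tin} P.~Tingley, \emph{Notes on Fock space}, expository notes.

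\end{thebibliography}

\end{document}
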